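\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mathe}{Main theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\AP}{\mathcal A\mathcal P}
\newcommand{\Pri}{\mathcal P}
\newcommand{\mc}{\mathbf{c}}
\newcommand{\mg}{\mathbf{g}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\reals}{\mathbb R}
\newcommand{\ints}{\mathbb Z}
\newcommand{\uc}{\mathbb S^1}
\newcommand{\ph}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\Ta}{\Theta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\post}{Post}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Equidistributed wandering gaps]{Equidistributed Wandering Gaps and Collet--Eckmann Polynomials}
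\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Blokh, Curry and Oversteegen found a dense, locally uncountable set of cubic critical portraits whose polynomials have a wandering branch point that visits every subarc of the Julia set. We show that every subarc can be visited with a positive limiting frequency, given by a canonical invariant measure on the cutpoints. At the same time the polynomial can satisfy the Collet--Eckmann condition, with arbitrarily slow critical recurrence.

We also show that the angles of a wandering gap can have any statistical behavior that an orbit of $\si_d$ can have. The results on distribution hold in every degree $d\ge3$ and for all possible orders of wandering branch points. The Collet--Eckmann condition with subexponential recurrence is possible exactly when all these orders equal three.
\end{abstract}

\maketitle

\section{Introduction}

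\subsection{Preliminaries}
Let $P$ be a polynomial of degree $d$ whose Julia set $J_P$ is a \emph{dendrite}, that is, a locally connected continuum without simple closed curves. The \emph{order} of $z\in J_P$ is the number of components of $J_P\sm\{z\}$. A point of order at least three is a \emph{vertex}. It is \emph{wandering} if its orbit is infinite and avoids the critical points. Thurston \cite{thu} proved that quadratic polynomials have no wandering vertices. Kiwi \cite{ki02} bounded their order by $d$, and Blokh and Levin refined his bound as follows.

\begin{thm}[{\cite[Theorem B]{bl}}]\label{t:bl}
Wandering vertices of orders $k_1,\dots,k_m$ with distinct grand orbits satisfy $\sum(k_j-2)\le d-2$. The same holds for wandering $k_j$-gons of any $\si_d$-invariant lamination.
\end{thm}

Blokh and Oversteegen discovered wandering triangles for $d\ge 3$ \cite{bo04} and realized them by weakly hyperbolic (topological Collet--Eckmann) cubic polynomials \cite{bo09}. Buff, Canela and Roesch \cite{bcr} later obtained cubic examples as limits of postcritically finite maps. In the opposite direction, Blokh \cite{blo} and Childers \cite{chi} showed that a wandering vertex forces critical points to be recurrent.

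The work closest to ours is that of Blokh, Curry and Oversteegen. They call a set \emph{condense} if it meets every non-degenerate subcontinuum.

\begin{thm}[\cite{bco}]\label{t:bco}
Every non-empty open set of cubic critical portraits contains uncountably many portraits of pairwise non-conjugate polynomials, each having a wandering vertex with condense orbit in its dendritic Julia set.
\end{thm}

This theorem does not say how often the vertex visits a given arc, how its orbit is distributed, or whether the polynomial is expanding in any sense. We strengthen it in these three respects. The cubic case is already new, but the construction works equally well in every degree.

\subsection{Statement of the results}
Fix $d\ge3$. Let $\uc=\reals/\ints$ and $\si(t)=\si_d(t)=dt \bmod 1$. As in \cite{bco}, an \emph{invariant lamination} is a closed equivalence relation $\sim$ on $\uc$ whose classes have disjoint convex hulls, such that $\si$ maps each class onto a class as a positively oriented covering. A class is \emph{critical} if $\si$ is not one-to-one on it. A class with $k\ge3$ points which is neither preperiodic nor precritical is a \emph{wandering $k$-gon}, or a \emph{wandering gap}. We write $\pi:\uc\to J_\sim$ for the quotient map and $f_\sim$ for the induced map. If $J_\sim$ is a dendrite, the order of a point is the cardinality of its class.

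\subsubsection{Critical portraits}
A \emph{critical portrait} $\Ta$ is a collection of finite sets $\Ta_i\subset\uc$, $|\Ta_i|\ge2$, with disjoint convex hulls, such that each $\si(\Ta_i)$ is a point (a \emph{critical value}) and $\sum(|\Ta_i|-1)=d-1$. Put $A(\Ta)=\bigcup\Ta_i$. The hulls cut the disk into $d$ regions. Their traces on $\uc\sm A(\Ta)$ are the \emph{unlinked classes}. Each has length $1/d$, and $\si$ is one-to-one on it.

The space $\A_d$ of critical portraits carries Kiwi's compact-unlinked topology \cite{ki05}. Portraits made of $d-1$ leaves $\mc_1,\dots,\mc_{d-1}$ form a dense open subset, on which the critical values $v_i=\si(\mc_i)$ are local coordinates.

The \emph{itinerary} of a point whose orbit avoids $A(\Ta)$ is the sequence of unlinked classes it visits. One-sided itineraries of arbitrary points are defined by taking limits. Let $\AP_d$ be the set of portraits with $d-1$ leaves for which no point of $A(\Ta)$ has a periodic one-sided itinerary. We use the following results of Kiwi \cite{ki04,ki05} and of Blokh, Curry and Oversteegen \cite[Theorem 3.6(1)]{bco12}, combined as in \cite{bco}.

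\begin{thm}\label{t:kiwi}
For $\Ta\in\AP_d$ there is an invariant lamination $\sim_\Ta$ with finite classes which identifies the ends of each $\mc_i$, as well as any two points with the same itinerary. Its quotient $J_\Ta$ is a dendrite. If the induced map $f_\Ta$ has a condense orbit, then $f_\Ta$ is conjugate to a polynomial $P_\Ta$ of degree $d$ on its Julia set, with $\pi(x)$ corresponding to the landing point of the external ray of angle $x$.
\end{thm}

\subsubsection{Equidistribution and main results}
To count visits to arcs we need a measure that is positive on arcs.

\begin{defn}
Let $f$ be a map of a dendrite $J$. A \textbf{length} for $f$ is a non-atomic Borel measure $\la$ carried by the cutpoints of $J$, positive on every arc and uniformly bounded on arcs, such that for some $\rho>1$ we have $\la(f(\ga))=\rho\la(\ga)$ for every arc $\ga$ on which $f$ is one-to-one. Suppose that a length exists and is unique up to a factor, and that there is exactly one invariant probability measure $\mu\ll\la$. Then we call $\mu$ the \textbf{core measure} of $f$.
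\end{defn}

Arcs are always non-degenerate. For interval maps, $\la$ is the constant slope metric of Parry \cite{par} and Milnor and Thurston \cite{mt}. On a Hubbard tree $\log\rho$ is the core entropy (see \cite{gt,gao}), whence the name.

For $x\in\uc$ let $\M(x)$ be the set of limit points of the measures $\frac1n\sum_{t<n}\delta_{\si^t(x)}$. It is always a non-empty, compact, connected set of $\si$-invariant probability measures. A polynomial $P$ with dendritic Julia set is \emph{Collet--Eckmann} if $|(P^n)'(v)|\ge Ce^{\chi n}$ for some $C,\chi>0$, all $n$, and all critical values $v$.

\begin{mathe}
Let $k_1,\dots,k_m\ge3$ satisfy $\sum(k_j-2)=d-2$. Every non-empty open set $U\subset\A_d$ contains an uncountable set $\B\subset\AP_d$ such that the maps $f_\Ta$, $\Ta\in\B$, are pairwise non-conjugate and have the following properties.
\begin{enumerate}
\item The map $f_\Ta$ is conjugate to a polynomial $P_\Ta$ on its Julia set. It has a core measure $\mu$, which is positive on every arc. It has wandering vertices $z_1,\dots,z_m$ of orders $k_1,\dots,k_m$, with distinct grand orbits and condense orbits.
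\item For each $j$, either of the following can be prescribed in advance.
\begin{enumerate}
\item For every subcontinuum $Y\subset J_\Ta$,
\[\lim_{n\to\infty}\tfrac1n\,\bigl|\{0\le t<n: f_\Ta^t(z_j)\in Y\}\bigr|=\mu(Y).\]
\item Every angle $x$ of $z_j$ has $\M(x)=\M_j$, where $\M_j$ is any given non-empty, compact, connected set of $\si$-invariant probability measures.
\end{enumerate}
\item Suppose that $k_j=3$ and that {\rm(a)} is prescribed for every $j$. Let $\e_n\to0$ be any positive sequence. Then $\B$ can be chosen so that each $P_\Ta$ is Collet--Eckmann and, for some $C=C(\Ta)>0$,
\[|P_\Ta^n(c)-c'|\ge C\e_n\]
for all $n\ge1$ and all critical points $c,c'$.
\end{enumerate}
\end{mathe}

For $d=3$, part (1) contains Theorem~\ref{t:bco}, and (2a) and (3) can be imposed together. A list of orders with $\sum(k_j-2)<d-2$ is covered by adding threes to it. If $\M_j$ consists of Lebesgue measure, then the angles of $z_j$ are normal numbers in base $d$, and $z_j$ equidistributes to the harmonic measure.

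The range of the theorem cannot be enlarged. No other orders occur, by Theorem~\ref{t:bl}, and no other sets $\M_j$ occur for any angle. The condition $\e_n\to0$ is necessary by \cite{blo,chi}. Finally, the next theorem shows that (3) fails, already for $\e_n=1/n$, as soon as some $k_j\ge4$.

\begin{thm}\label{t:sharp}
Let $P$ be a Collet--Eckmann polynomial with dendritic Julia set and a wandering vertex of order at least four. Then for some $\delta>0$ the infimum of $e^{\delta n}|P^n(c)-c'|$, over all $n\ge1$ and all critical points $c,c'$, is zero.
\end{thm}

We do not determine which orders above three occur for Collet--Eckmann polynomials with fast recurrence.

The idea of steering a triangle to the critical leaves in turn comes from \cite{bo04,bco}. We carry it out directly on angles, in a form that leaves the orbit free for arbitrarily long times between two critical approaches. These times are filled with periodic orbit segments, as in Sigmund's construction of generic points \cite{sig}. The main difficulty is that the measure $\mu$ depends on the portrait being constructed. We overcome it by approximating $\mu$ with finite data that are locally constant in $\Ta$.

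\section{Combinatorial Construction}

\subsection{Cylinders and pullbacks}
In this section all portraits consist of $d-1$ leaves. Let $\post(\Ta)=\{\si^p(v_i):p\ge0,\ 1\le i<d\}$. Call $\Ta$ \emph{regular} if $\post(\Ta)\cap A(\Ta)=\emptyset$. An \emph{$n$-cylinder} is the set of points $x$ for which $x,\si(x),\dots,\si^{n-1}(x)$ lie in prescribed unlinked classes. We use three elementary facts.

\begin{itemize}
\item[(C1)] An $n$-cylinder is open, and $\si^n$ maps it one-to-one, preserving circular order, onto the complement of a finite subset of $\post(\Ta)$. Hence a chord with ends outside $\post(\Ta)$ has one \emph{pullback of level $n$} in each $n$-cylinder.
\item[(C2)] A compact set lying in an $n$-cylinder does so for all nearby portraits.
\item[(C3)] An arc shorter than $1/d$ whose ends lie in one unlinked class lies in that class. Indeed, the complementary arcs of the class have length at least $1/d$.
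\end{itemize}

A chord is \emph{admissible} if its ends are distinct, their orbits avoid $A(\Ta)$, and they have the same itinerary. We also note that a dense $\si$-orbit is dense under every power of $\si$: an expansion that contains all words contains each of them in every residue class of positions.

\begin{lem}\label{l:cross}
Let $\Ta$ be regular. The pullbacks of the critical leaves of levels less than $n$ are disjoint and cut the disk into regions whose traces on $\uc$ are the $n$-cylinders.

Let $x\ne y$ have orbits avoiding $A(\Ta)$. Let $y_1,\dots,y_{r-1}\in\post(\Ta)$ be the $\si^n$-images of those pullbacks which cross $\ol{xy}$, listed from $x$ to $y$. Put $y_0=\si^n(x)$ and $y_r=\si^n(y)$. Then $y_{l-1}\ne y_l$ for all $l$. If a chord with ends outside $\post(\Ta)$ separates $y_{l-1}$ from $y_l$, then its pullback into the $l$-th region met by $\ol{xy}$ separates $x$ from $y$.
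\end{lem}

\begin{proof}
Use induction on $n$. By (C1), $\si^n$ extends to a monotone map of degree one from the boundary of a region onto $\uc$. It collapses exactly the boundary chords, and sends them to distinct points of $\post(\Ta)$. This gives the claims about the points $y_l$. By regularity the pullbacks of the $\mc_i$ into the region avoid its boundary chords. They cut the region as the $\mc_i$ cut the disk, which gives the first claim for $n+1$.
\end{proof}

\subsection{Blocks}
A \emph{branch} of length $|\ph|=n\ge1$ is a map $\ph(x)=(x+q)/d^n$ of $\reals$, with $q\in\ints$. Intervals are taken in $\reals$ and are projected to $\uc$ when we speak of dynamics. A \emph{pair} $u=(u^-,u^+)$ consists of two branches of the same length. Pairs are composed coordinatewise, and a branch $\ph$ is identified with the pair $(\ph,\ph)$ in compositions. A \emph{$d$-adic interval of level $n$} has ends $q/d^n$ and $(q+1)/d^n$.

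\begin{defn}
Let $I^-,I^+$ and $Z\subset W$ be compact intervals, and let $S=I^-\times I^+$. We regard points of $S$ as chords.

A branch $\ph$ is \textbf{safe} for $\Ta$ if $\ph(W)$ lies in a $|\ph|$-cylinder. It is a \textbf{free block} if in addition $\ph(W)\subset Z$.

A pair $u$ is \textbf{safe} if $u^-(I^-)\cup u^+(I^+)$ lies in a $|u|$-cylinder. It is a \textbf{loop} if in addition $u(S)\subset S$. The fixed point of a loop $u$ is an admissible periodic chord, denoted by $\ell(u)$.
\end{defn}

Products of loops are loops, and products of free blocks are free blocks.

\begin{lem}\label{l:init}
Let $U\subset\A_d$ be open and non-empty. There are non-degenerate intervals $I^\pm$ and $Z\subset W$ of length less than $1$, branches $\ph_0,\ph_1,\Phi_i$, and pairs $g,\iota,e_i$, where $1\le i<d$, with the following properties. The intervals $V_i=\Phi_i(W)$ are disjoint in $\uc$, the box $V=\prod V_i$ of critical values parameterizes portraits in $U$, and for every $\Ta\in V$:
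\begin{enumerate}
\item $I^\pm$ are $d$-adic intervals of the same level, disjoint in $\uc$, and $g$ is a loop. There are admissible chords $\ell_1,\ell_2$ in the interior of $S$ such that $g^\pm(I^\pm)$ lies strictly between their ends in $I^\pm$. The $|g|$-cylinder containing $g^\pm(I^\pm)$ contains neither $\ell_1$ nor $\ell_2$.
\item The branches $\Phi_i$ are safe, and $\ph_0\neq\ph_1$ are free blocks of equal length.
\item The pair $\iota$ is safe, $\iota^\pm(I^\pm)\subset W$, and $\iota^-(I^-)<Z<\iota^+(I^+)$.
\item We have $e_i^\pm(V_i)\subset I^\pm$. If $y<v_i<y'$ in $V_i$, then $e_i^-(y)$ and $e_i^+(y')$ lie in a common $|e_i|$-cylinder.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The loop $g$.} Choose a portrait in $U$ with $v_i=q_i/d^N$, where $d\nmid q_i$. It is regular, since no $v_j$ is a forward image of any $v_i$. The map $\si^N$ sends $\post(\Ta)$ to $0$. So by (C1) any two points $x\ne y$ of $\post(\Ta)$ lie in different $N$-cylinders. By Lemma~\ref{l:cross} and induction, $\ol{xy}$ meets the regions of at least $2^q$ different $qN$-cylinders. Each of these cylinders has points on both sides of $\ol{xy}$.

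For every unlinked class $L$, the inverse of $\si|_L$ maps each open $d$-adic interval of level $N$ affinely into such an interval. Form a graph whose vertices are the ordered pairs of distinct intervals of this kind. Draw an edge labeled $L$ from one pair to another if this inverse maps the second into the first. The cylinders found above give $2^q$ different paths of length $qN$. Hence some vertex $(I,I')$ carries seven closed paths of equal length.

These paths define pairs of branches mapping $I\times I'$ into itself, with images in different cylinders. At most four of their fixed chords have an end in $\partial I\cup\partial I'$. So three of them are admissible chords in $I\times I'$ with distinct itineraries. Let $\ell_0$ be the one which separates the other two, and let $\tilde g$ be its pair. The ends of $\ell_0$ are periodic and non-zero. Thus they are interior to closed $d$-adic intervals $I^-\subset I$, $I^+\subset I'$ of the same high level, and $\tilde g$ is a loop. Let $\ell_1,\ell_2$ be the images of the other two chords under a high power of $\tilde g$, and let $g$ be a still higher power. Then (1) holds and $\ell(g)=\ell_0$. By (C2), property (1) persists under small perturbations.

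\emph{The pairs $e_i$.} Perturb $\Ta$ so that $1,v_1,\dots,v_{d-1}$ are rationally independent and each $v_i$ has a dense orbit. The new portrait is regular. Apply Lemma~\ref{l:cross} to the ends $x,y\in I^-$ of $\ell_0,\ell_1$. Their itineraries differ, so there are $j$ and $t$ such that for all large $n$ the list $y_0,\dots,y_r$ contains both $\si^n(x)$ and $\si^{n-t}(v_j)$. Since $x$ is periodic, $\mc_i$ separates these two points for a suitable $n$. It then separates two consecutive points of the list.

Hence some pullback of $\mc_i$ separates $\ell_0$ from $\ell_1$. It has one end in the interior of each $I^\pm$. Let $e_i^\pm$ be the inverse branches along its orbit which take $v_i$ to these ends. Points just before one end of $\mc_i$ and points just after the other end lie in one unlinked class. So (4) holds on every sufficiently small box around $\Ta$.

\emph{The pair $\iota$.} The $d^n$ pullbacks of $\ell_0$ of level $n$ are disjoint, and their ends include all of $\si^{-n}(x)$. An innermost one spans an arc of length at most $d^{-n}$. So arbitrarily short pullbacks of $\ell_0$ accumulate at some point $a\in\uc$. We may assume that $a\notin\post(\Ta)$. Indeed, by independence at most two of the $d\ge3$ preimages of $a$ lie in $\post(\Ta)\cup A(\Ta)$, and we can replace $a$ by another one.

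Let $W$ be a short interval around $a$ containing no $v_i$ and no $\si(v_i)$. Let the pair $\tilde\iota$ take $\ell_0$ to a pullback $(\xi^-,\xi^+)$ in the interior of $W$. Exchanging all signs if necessary, assume that $\xi^-<\xi^+$. Choose $Z\subset(\xi^-,\xi^+)$. Then $\iota=\tilde\iota g^r$ satisfies (3) for large $r$.

\emph{Free blocks.} At least $|Z|d^n-2$ branches $\ph$ of length $n$ map $W$ into $Z$, and their images are disjoint. Suppose that $\ph$ is not safe. Then $v_i\in\si^{n-p}(\ph(W))$ for some $i$ and some $0\le p<n$. Since $\si^p(v_i)\in W$, we have $p\ge2$. For given $i$ and $p$ there are at most $|Z|d^{n-p}+1$ such branches. In total at most $|Z|d^{n-1}+dn$ branches are not safe, so $\ph_0$ and $\ph_1$ exist for large $n$.

\emph{The branches $\Phi_i$.} Take a box $V'$ around $\Ta$, with disjoint sides, on which all of the above holds. Let $a_0$ be the fixed point of $\ph_0$. Choose branches $\Psi_i$ of a common large length $n$ such that $(\Psi_i(a_0))_i$ is interior to $V'$ and no $\si^{n-1}(\Psi_i(a_0))$ is periodic. The portrait with these critical values is regular, since they all have preperiod exactly $n$. By (C2), for large $r$ the branches $\Phi_i=\Psi_i\ph_0^r$ are safe throughout $V=\prod\Phi_i(W)\subset V'$.
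\end{proof}

We fix these data, and keep the notation $\ell_0=\ell(g)$ and $a_0=\ph_0(a_0)$.

\subsection{Main continuation lemma}\label{ss:cont}
We construct the critical values $v_i$ together with polygons $\T^j=\{x^j_1,\dots,x^j_{k_j}\}$. Each of these points is given by a \emph{string}, a product of branches which we keep extending on the right. A \emph{position} in a string is the length of an initial part.

Between $x^j_r$ and $x^j_{r+1}$, for $1\le r<k_j$, there is a \emph{slot} numbered $r$. At any moment each polygon has one open slot, and its other slots are closed. Vertices before the open slot have sign $-$, and those after it have sign $+$. There are $d-2$ closed slots in all. Each is \emph{occupied} by its own critical value, which takes the sign of the two adjacent vertices. The remaining critical value is \emph{spare}. To \emph{append} a pair $u$ to a polygon is to extend the strings of all its vertices and occupants by $u^-$ or $u^+$, according to their signs.

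Start with any such arrangement, with empty strings for the vertices and the string $\Phi_i$ for $v_i$. Append $\iota$ to every polygon. At stage $n=1,2,\dots$, let $v_i$ be the spare value, let $j\equiv n\pmod m$, and do the following.

\begin{itemize}
\item[(S1)] Extend the string of $v_i$ by at least two free blocks. Call the result $\Phi$.
\item[(S2)] Append at least one loop to each polygon.
\item[(S3)] Append $e_i\Phi$ to $\T^j$. Close its open slot and let $v_i$ occupy it. Open the cyclically next slot, whose occupant becomes spare. Then append $\iota$ to $\T^j$, using the new signs.
\end{itemize}

Apply each string to $W$ if it belongs to the spare value, and otherwise to $I^\pm$ according to its sign. By Lemma~\ref{l:init} the resulting intervals are nested as the string grows. They shrink to the point being defined. We obtain polygons $\T^j$ and a \emph{limit portrait} $\Ta\in V$. Let $Q_n\subset V$ be the box given by the strings of the critical values at the start of stage $n$. These boxes shrink to $\Ta$. Every slot is opened infinitely often, so every critical value is spare infinitely often.

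The portrait $\Ta$ is not known during the construction, so we must say which blocks are allowed. In (S1) we allow branches that are free blocks for all portraits in $Q_n$. In (S2) we allow pairs that are loops for all portraits in $Q_n$, and also excursions, defined as follows. A \emph{free prefix} of $v_i$ is an initial part $\Phi'$ of its string which ends between two free blocks added in one step (S1). An \emph{excursion} is a pair $e_i\Phi'\iota$, where $\Phi'$ is a free prefix of $v_i$ that has already been constructed. Since $v_i\in\Phi'(Z)$,
\begin{equation}\label{e:enclose}
\Phi'\iota^-(I^-)<v_i<\Phi'\iota^+(I^+).
\end{equation}

\begin{lem}\label{l:cont}
For the limit portrait, all strings $\Phi$ in {\rm(S1)} and all free prefixes are safe, and all excursions are loops. The vertices of each $\T^j$ have a common itinerary, and every $\si^t(\T^j)$ has $k_j$ points.
\end{lem}

\begin{proof}
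The \emph{tail} of a string at a given moment is the real number defined by the branches added after that moment. Consider a closed slot at some moment. Its two adjacent vertices and its occupant receive the same branches until the slot opens. Let $\Xi$ be the product of these branches. Next they receive $\iota^-$, $\iota^+$ and a free block, respectively. Thus their tails are
\begin{equation}\label{e:order}
\Xi(y),\ \Xi(y'),\ \Xi(z),\qquad\text{where } y,y'\in W,\quad y<Z<y',\quad z\in Z.
\end{equation}
All branches are increasing. So just before $\iota$ is appended in (S3), the tails of $x^j_1,\dots,x^j_{k_j}$ form a strictly increasing sequence in $W$, and the tail of $v_i$ lies strictly inside its new slot. This proves the last claim.

We now show by induction that two statements hold for $\Ta$ after each stage.
\begin{itemize}
\item[(A)] The vertices of each polygon lie in a common cylinder whose length is that of their strings.
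\item[(B)] The string $\Psi$ of the spare value maps $Z$ into a $|\Psi|$-cylinder.
\end{itemize}
Both hold initially, since $\iota$ and the $\Phi_i$ are safe. Assume them at the start of a stage. By (B), every extension of $\Psi$ by free blocks is safe. This covers $\Phi$ and the new free prefixes. By \eqref{e:enclose} and Lemma~\ref{l:init}(4), the new excursions are loops. Therefore (S2) preserves (A).

In (S3), consider the tails of the vertices of $\T^j$ just after $e_i$. They lie in $\Phi(W)\subset V_i$. By the first paragraph, those which received $e_i^-$ lie to the left of $v_i$, and those which received $e_i^+$ lie to the right. So (A) is preserved, by Lemma~\ref{l:init}(4) and the safety of $\Phi$ and $\iota$.

The new spare value has a string $\Phi^*\Xi$. Here $\Phi^*$ is the safe string with which it entered its slot, and $\Xi$ is as in \eqref{e:order}, with $\Xi(W)\subset W$. By (A), the points $\Xi(y)$ and $\Xi(y')$ lie in a common $|\Xi|$-cylinder. For $t<|\Xi|$ the arc $\si^t(\Xi([y,y']))$ is shorter than $1/d$. By (C3), $\Xi(Z)$ lies in the same cylinder. This proves (B).
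\end{proof}

\section{Realization and Equidistribution}

\subsection{Realizing the polygons as wandering gaps}\label{ss:real}
Let $s_n$ be the length of the strings of the vertices of $\T^j$ just after $e_i$ in stage $n$. Call the construction \emph{complete} if the following hold.

\begin{itemize}
\item[(R1)] Every branch that is a free block on some $Q_n$ is used in (S1) for every critical value.
\item[(R2)] Every pair that is a loop on some $Q_n$ is appended to every polygon.
\item[(R3)] At stage $n$, each polygon other than $\T^j$ receives a power of $g$ covering the positions from $s_n-n$ to $s_n+n$ in the strings of its vertices.
\end{itemize}

By (C2), conditions (R1) and (R2) apply to all free blocks and loops of the limit portrait. In this subsection and the next we fix a complete construction with limit portrait $\Ta$.

\begin{lem}\label{l:dense}
The portrait $\Ta$ is regular and belongs to $\AP_d$, and each $v_i$ has a dense orbit. The uniform measures on the orbits of fixed points of free blocks are dense among $\si$-invariant probability measures.
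\end{lem}

\begin{proof}
Each $v_i$ lies in $\Phi(W)$ for arbitrarily long safe $\Phi$, so $\Ta$ is regular. By (R1) the orbit of $v_i$ meets all the disjoint intervals $\ph_0^n\ph_1(W)$. Hence $v_i$ and the points of $A(\Ta)$ are irrational.

Let $y$ be a periodic point, fixed by a branch $\psi$. Choose a branch $\psi'$ with $\psi'(y)$ interior to $Z$. The union of the orbits of the points $\psi'\psi^N(a_0)$, $N\ge0$, accumulates only on the orbit of $\psi'(y)$. Its closure is therefore a compact set of rationals, at a positive distance from $A(\Ta)$. Fix $r$ so that $\ph_0^r(W)$ is shorter than this distance. Then $\psi'\psi^N\ph_0^r$ is a free block for all large $N$.

By (R1) the orbit of $v_i$ accumulates at $y$. Since $y$ was arbitrary, this orbit is dense. So the itinerary of $v_i$ contains all finite words, and $\Ta\in\AP_d$. As $N\to\infty$, the measures given by the fixed points of our blocks tend to the uniform measure on the orbit of $y$. Such periodic measures are dense \cite{sig}.
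\end{proof}

Write $\sim$, $J$ and $f$ for $\sim_\Ta$, $J_\Ta$ and $f_\Ta$. The ends of an admissible chord are equivalent, so $\pi$ is defined on admissible chords.

\begin{lem}\label{l:wander}
The sets $\{v_i\}$ and $\ell_0$ are $\sim$-classes. The $\T^j$ are wandering $k_j$-gons with distinct grand orbits. For each unlinked class $L$, the map $f$ is one-to-one on $\pi(\ol L)$.
\end{lem}

\begin{proof}
For free prefixes $\Phi'$ of $v_i$, the admissible chords $\Phi'\iota(\ell_0)$ enclose $v_i$ by \eqref{e:enclose} and shrink to it. The admissible chords $g^n(\ell_1)$ and $g^n(\ell_2)$ tend to $\ell_0$ from opposite sides. Classes are finite and unlinked, so $\{v_i\}$ and $\ell_0$ are classes.

A class containing no $\mc_i$ lies in one unlinked class and is not critical. A class containing $\mc_i$ maps onto $\{v_i\}$. Hence a class with non-degenerate image lies in one unlinked class and is not critical.

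By Lemma~\ref{l:cont}, $\T^j$ lies in a finite class $\mg^j$, which is therefore not precritical. Along the stages $n\equiv j\pmod m$, the diameter of $\si^{s_n}(\T^j)$ is positive and tends to zero. So $\mg^j$ is not preperiodic. Along these stages $\si^{s_n}(\T^j)$ approaches the critical values. These are classes and $\sim$ is closed, so the diameter of $\si^{s_n}(\mg^j)$ also tends to zero. By (R3), for $j'\ne j$ and any fixed $\tau\in\ints$, the diameter of $\si^{s_n+\tau}(\mg^{j'})$ stays bounded below. Thus the grand orbits are distinct. Theorem~\ref{t:bl} now forces $\mg^j=\T^j$ for all $j$.

Finally, let $x,y\in\ol L$ and $\si(x)\sim\si(y)$. If $\si(x)=\si(y)$, then $x=y$ or $\{x,y\}$ is a critical leaf of $\Ta$. Otherwise the class of $x$ lies in $L$ and maps onto the class of $\si(y)$, so it contains $y$.
\end{proof}

\subsection{The core measure}
Put $\Gamma=\pi(I^-)\cap\pi(I^+)$. This is a continuum, as $J$ is a dendrite. Among any three of its points, one separates the other two. So $\Gamma$ is an arc, and $o=\pi(\ell_0)$ is an interior point of it. For a safe pair $u$ put $\Gamma_u=\pi(u^-(I^-))\cap\pi(u^+(I^+))$. By Lemma~\ref{l:wander}, $f^{|u|}$ maps $\Gamma_u$ homeomorphically onto $\Gamma$. The \emph{critical points} of $f$ are the points $\pi(\mc_i)$.

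\begin{lem}\label{l:mix}
Every arc in $J$ contains $\Gamma_u$ for some safe pair $u$. Every cutpoint of $J$ lies in an image of $\Gamma$.
\end{lem}

\begin{proof}
Take two points of the given arc which are not precritical. Their classes have different itineraries, so a pullback of some $\mc_i$ separates them. Let the pair $e$ take $v_i$ to the ends of this pullback, along its orbit. As in Lemma~\ref{l:init}(4), it follows from \eqref{e:enclose} that $u=e\Phi'\iota$ is safe for every sufficiently long free prefix $\Phi'$ of $v_i$. For long $\Phi'$ all chords in $u(S)$ separate our two classes. Then $\Gamma_u$ lies in the arc.

Since $\Gamma_g\subset\Gamma$, the sets $f^{n|g|}(\Gamma)$ increase with $n$. Their union is connected. It is dense, because $\Gamma$ contains a precritical point and the critical orbits are dense under $f^{|g|}$. A dense connected subset of a dendrite contains all its cutpoints.
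\end{proof}

The \emph{$n$-laps} of an arc $\ga$ are the pieces into which it is cut by the interior points that reach a critical point in fewer than $n$ steps. By Lemma~\ref{l:wander}, $f^n$ is one-to-one on each of them. Let $N_n(\ga)\le d^n$ be their number. The next proof combines the construction of \cite{mt} with Hofbauer's way of counting laps \cite{hof}.

\begin{lem}\label{l:length}
The map $f$ has a length $\la$, with some factor $\rho>1$. There are $c,C>0$ such that $N_n(\Gamma)\le C\rho^n$ for all $n$, and $|\Gamma\cap f^{-n}(o)|\ge c\rho^n$ for infinitely many $n$.
\end{lem}

\begin{proof}
The sequence $N_n=\sup_\ga N_n(\ga)$ is submultiplicative. So $\rho=\lim N_n^{1/n}$ exists and $N_n\ge\rho^n$. By Lemma~\ref{l:mix}, two disjoint subarcs of $\Gamma$ are mapped onto $\Gamma$ by iterates of $f$. Hence $\rho>1$.

Fix $R$ with $\rho^R>2$. Let $F$ be the finite set of arcs whose ends are among the first $R$ images of the critical points. Every $R$-lap of an arc, except possibly the first and the last, is mapped by $f^R$ onto a member of $F$. Therefore
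\begin{equation}\label{e:laps}
N_{n+R}\le2N_n+d^R\sum_{\ga\in F}N_n(\ga).
\end{equation}
Taking the limit along a fixed ultrafilter, define
\[\la(\ga)=\lim_{s\downarrow\rho}\frac{\sum_n s^{-n}N_n(\ga)}{\sum_n s^{-n}N_n}\in[0,1].\]
The denominator tends to infinity, while $\sum s^{-n}$ stays bounded. So $\la$ is additive under subdivision of arcs, and $\la(f(\ga))=\rho\la(\ga)$ whenever $f$ is one-to-one on $\ga$. In particular an $n$-lap has $\la$-value at most $\rho^{-n}$. The cutpoints of $J$ lie in countably many arcs, so $\la$ extends to a non-atomic Borel measure on them.

Multiplying \eqref{e:laps} by $s^{-n-R}$ and summing over $n$ shows that $\sum_{\ga\in F}\la(\ga)>0$. By Lemma~\ref{l:mix}, $\la(\Gamma)>0$, and then $\la$ is positive on every arc. Thus $\la$ is a length.

Let $h_q$ be the number of $qR$-laps of $\Gamma$ whose image belongs to $F$. Each of them has length at least $\rho^{-qR}\min_F\la$, so $h_q=O(\rho^{qR})$. We also have
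\[\la(\Gamma)\rho^{qR}\le N_{qR}(\Gamma)\le h_q+2N_{(q-1)R}(\Gamma).\]
Since $\rho^R>2$, it follows that $N_n(\Gamma)=O(\rho^n)$ and that $h_q\rho^{-qR}$ does not tend to zero. By Lemma~\ref{l:mix}, each of the finitely many arcs in $F$ has a preimage of $o$ in its interior. This gives the last claim.
\end{proof}

A loop is \emph{prime} if it is not a product of two loops. Let $\Pri$ be the set of prime loops of $\Ta$. Every loop is a product of primes.

\begin{lem}\label{l:renew}
The arcs $\Gamma_u$, $u\in\Pri$, have countable pairwise intersections, and
\[\sum_{u\in\Pri}\rho^{-|u|}=1,\qquad \sum_{u\in\Pri}|u|\rho^{-|u|}<\infty.\]
\end{lem}

\begin{proof}
Suppose that $u(S)$ and $u'(S)$ have a common interior point, where $u\neq u'$ are loops and $|u|\le|u'|$. The sides of these rectangles are $d$-adic, so $u'(S)\subset u(S)$. Then $u^{-1}u'$ is a loop and $u'$ is not prime. Hence for distinct primes, a point of $\Gamma_u\cap\Gamma_{u'}$ is a vertex or has a rational angle. There are countably many such points. Since $\la(\Gamma_u)=\rho^{-|u|}\la(\Gamma)$, the first sum is at most $1$.

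Let $l_n$ be the number of loops of length $n$. We claim that $l_n\rho^{-n}$ does not tend to zero. The class of a point $z\in\Gamma\cap f^{-n}(o)$ is a pullback $u(\ell_0)$ with one end in each of $I^\pm$, where $u$ is a pair of length $n$. Let $I_r^\pm=(g^\pm)^r(I^\pm)$. If $ug^r$ is not safe, then $v_i\in\si^{n-p}(u^\pm(I^\pm_r))$ for some $i$, some sign and some $0\le p<n$. In that case $\si^p(v_i)\in I_r^\pm$. As $v_i$ is irrational, this forces $p\ge p(r)$, where $p(r)\to\infty$ as $r\to\infty$.

The data $(i,p,\pm)$ determine the last $p$ steps of $u^\pm$, and hence the point $f^{n-p}(z)$. So they account for at most $N_{n-p}(\Gamma)\le C\rho^{n-p}$ points $z$. Fix $r$ large. By Lemma~\ref{l:length}, for infinitely many $n$ at least $c\rho^n/2$ of the pairs $ug^r$ are safe. Again because the intervals are $d$-adic, each of these pairs either is a loop or maps $I^\pm$ into $I^\mp$. A pair of the second kind becomes a loop when followed by one fixed pair of that kind, with its coordinates exchanged. The claim follows.

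Now $l_n\rho^{-n}$ is at most the $n$-th term of the renewal sequence generated by the weights $\rho^{-|u|}$, $u\in\Pri$. By the renewal theorem \cite[Chapter XIII]{fel}, that sequence tends to zero unless the weights sum to $1$ and have finite mean.
\end{proof}

Choose primes $u_1,u_2,\dots$ independently with probabilities $\rho^{-|u|}$. Let $\beta$ be the distribution of the admissible chord $\bigcap_n u_1\cdots u_n(S)$. Letting $\si$ act on both coordinates, put
\begin{equation}\label{e:tower}
\hat\mu=\frac{\sum_{u\in\Pri}\rho^{-|u|}\sum_{t<|u|}(\si^t\circ u)_*\beta}{\sum_{u\in\Pri}|u|\rho^{-|u|}},\qquad \mu=\pi_*\hat\mu.
\end{equation}
The measure $\hat\mu$ on $\uc\times\uc$ is a factor of a tower over a Bernoulli shift. So it is invariant and ergodic. It is carried by admissible chords.

For an arc $\ga\subset J$, let $O_\ga\subset\uc\times\uc$ be the open set of chords which strictly separate the classes of the two ends of $\ga$.

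\begin{lem}\label{l:core}
The measure $\mu$ is the core measure of $f$, and it is equivalent to $\la$. Each point $z_j=\pi(\T^j)$ has a condense orbit. If the orbit of the chord $\xi^j=(x^j_1,x^j_{k_j})$ equidistributes to $\hat\mu$, then $z_j$ satisfies {\rm(2a)}.
\end{lem}

\begin{proof}
By Lemma~\ref{l:renew}, for each $n$ the arcs $\Gamma_{u_1\cdots u_n}$ partition $\Gamma$ up to a $\la$-null set, with relative lengths $\prod\rho^{-|u_l|}$. Their diameters tend to zero as $n\to\infty$. Hence $\pi_*\beta$ is the normalized restriction of $\la$ to $\Gamma$. So $\mu\ll\la$ by \eqref{e:tower}. Invariance and Lemma~\ref{l:mix} give $\la\ll\mu$. By ergodicity, $\mu$ is the only invariant probability measure that is absolutely continuous with respect to $\la$.

Let $\la'$ be another length, with factor $\rho'$. Then $\rho'^{\,n}\la'(\Gamma)=O(N_n(\Gamma))$, so $\rho'\le\rho$. Also $\sum_\Pri\rho'^{-|u|}\le1$, so $\rho'\ge\rho$. The previous paragraph now applies to $\la'$. Thus $\la'$ is proportional to $\la$ on $\Gamma$, and hence everywhere by Lemma~\ref{l:mix}.

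An admissible chord in $O_\ga$ projects into $\ga$. Conversely, an admissible chord which projects to an interior point of $\ga$ of order two belongs to $O_\ga$. So $\hat\mu(O_\ga)=\mu(\ga)>0$. Therefore there are a loop $u$ and $t<|u|$ with $\si^t(u(S))\subset O_\ga$. The two vertices forming $\xi^j$ always have signs $-$ and $+$. By (R2) the orbit of $\xi^j$ enters $O_\ga$, and so the orbit of $z_j$ enters $\ga$.

Finally, let $\xi^j$ equidistribute to $\hat\mu$, and let $Y\subset J$ be a continuum. As $Y$ is closed, the upper frequency of visits of $z_j$ to $Y$ is at most $\mu(Y)$. The measure $\mu$ is non-atomic and is carried by countably many arcs, each of which meets $Y$ in a connected set. So the open set $\bigcup_{\ga\subset Y}O_\ga$ has $\hat\mu$-measure $\mu(Y)$. Hence the lower frequency is at least $\mu(Y)$.
\end{proof}

\subsection{Choosing the blocks}\label{ss:choose}
We compare measures in the Kantorovich metric. For a loop $u$, let $\hat\nu(u)$ be the uniform measure on the orbit of $\ell(u)$.

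We first describe finite approximations to $\hat\mu$. Let $r\ge|g|$. For any portrait in $V$, let $\Pri_r$ be its set of primes of length at most $r$. Define $\rho_r\ge1$ by $\sum_{\Pri_r}\rho_r^{-|u|}=1$. Define $\hat\mu_r$ by \eqref{e:tower}, using $\Pri_r$ and $\rho_r$ in place of $\Pri$ and $\rho$.

By the ergodic theorem, a typical product $w_r$ of a large number $N$ of elements of $\Pri_r$ has the following properties:
\begin{itemize}
\item $\dist(\hat\nu(w_r),\hat\mu_r)<1/r$;
\item $|w_r|\le2N\sum_{\Pri_r}|u|\rho_r^{-|u|}$;
\item $w_r$ contains at least $N\rho_r^{-|g|}/(2|g|)$ disjoint subproducts equal to $g$.
\end{itemize}
Fix one such $w_r$, containing $g$, for each of the finitely many possible sets $\Pri_r$. For $r<|g|$ put $w_r=g$.

\begin{lem}\label{l:approx}
For the limit portrait of a complete construction, $\hat\nu(w_r)\to\hat\mu$. There is $\kappa>0$ such that each $w_r$ is a product of loops of which at least $\kappa|w_r|$ equal $g$. For each $r$, the set of loops of length at most $r$ is the same for all nearby portraits.
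\end{lem}

\begin{proof}
By Lemma~\ref{l:renew}, $\rho_r\le\rho$ and
\[1\ge\frac{\rho}{\rho_r}\sum_{u\in\Pri_r}\rho^{-|u|}=\frac{\rho}{\rho_r}\bigl(1-o(1/r)\bigr).\]
So $(\rho/\rho_r)^r\to1$. Hence the weights $|u|\rho_r^{-|u|}$, $u\in\Pri_r$, converge to the weights $|u|\rho^{-|u|}$, $u\in\Pri$, in the $\ell^1$ norm. It follows that $\hat\mu_r\to\hat\mu$ and that the mean lengths stay bounded. This gives the first two claims.

Being a loop is an open condition. Suppose that a pair $u$ with $u(S)\subset S$ is not a loop. Then for some $t<|u|$ the two intervals $\si^t(u^\pm(I^\pm))$ lie in different unlinked classes, or one of them meets $A(\Ta)$. In the second case it does so at an interior point, because its ends are rational. Both conditions are open as well.
\end{proof}

Fix a non-decreasing function $G\ge 0$ with $G(n)\to\infty$ and $G(n)=o(n)$. In the situation of part (3), also require that
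\begin{equation}\label{e:slow}
G(2n)=o\bigl(\log(1/\e_{n+1})\bigr).
\end{equation}
Let $\Omega(b)$ be the sum of the lengths of all branches of length at most $b$ mapping $W$ into $Z$, of all pairs of length at most $b$ mapping $S$ into $S$, and of all possible words $w_r$ with $r\le b$.

Let $L_n$ be the length of the shortest string of a critical value at the start of stage $n$. Let $b_n$ be the largest $b\le n$ with $\Omega(b)\le G(L_n)$, or $0$ if there is none. Then $b_n\to\infty$. Let $r_n$ be the largest $r\le b_n$ such that all portraits in $Q_n$ have the same loops of length at most $r$.

If (b) is prescribed for $j$, fix a sequence $\nu^j_1,\nu^j_2,\dots$ in $\M_j$ whose set of limit points is $\M_j$ and such that $\dist(\nu^j_r,\nu^j_{r+1})\to0$. This is possible because $\M_j$ is compact and connected.

Each polygon has a current loop $u^j_n$, with $u^j_0=g$. Given a sequence $\omega\in\{0,1\}^{\mathbb N}$, we perform stage $n$ as follows. All choices left open are made by fixed rules from the preceding data. Let $v_i$ be the spare value.

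\smallskip
\emph{Step} (S1). Extend the string of $v_i$ by $\ph_0$, and then by all branches of length at most $b_n$ that are free blocks on $Q_n$. Then update the loops, one polygon at a time.
\begin{itemize}
\item If (a) is prescribed for $j$, put $u_n^j=w_{r_n}$.
\item If (b) is prescribed, let $\nu^j_r$ be the first term not yet \emph{served}. Suppose that some $\psi$ is a free block on $Q_n$ and that the uniform measure on the orbit of its fixed point is within $1/r$ of $\nu^j_r$. Extend the string of $v_i$ by $\psi^N$, obtaining $\Phi'$, and put $u_n^j=e_i\Phi'\iota$. Take $N$ so large that both marginals of $\hat\nu(u^j_n)$ are within $2/r$ of $\nu^j_r$. The term $\nu^j_r$ is now served. If there is no such $\psi$, put $u^j_n=u^j_{n-1}$.
\end{itemize}
Finish the step with the block $\ph_{\omega_n}$.

\smallskip
\emph{Step} (S2). Append to each $\T^j$ a high power of $u^j_{n-1}$, called its \emph{run}. Choose the exponents so that the strings of the vertices then differ in length by at most $l=\max_j|u^j_{n-1}|$. Next append all pairs of length at most $b_n$ that are loops on $Q_n$. Finally, with $b=l+|e_i|+n$, append $g^b$ to the polygon involved in (S3) and $g^{2b}$ to the others.

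We take the runs so long that two conditions hold. First, each run is $n$ times longer than the sum of the lengths of all strings at the end of (S1), of all the loops $u^j_n$, and of all other blocks appended at this stage, including those in (S3). Second, the length $t$ of each run satisfies $G(t)\ge|\Phi|$.

\begin{lem}\label{l:stat}
For every $\omega$ this construction is complete, and each $z_j$ has the behavior prescribed in {\rm(2)}.
\end{lem}

\begin{proof}
Conditions (R1) and (R2) hold because $b_n\to\infty$, and (R3) holds by the choice of $b$. By Lemma~\ref{l:approx}, $r_n\to\infty$. So in case (a) we have $\hat\nu(u^j_n)\to\hat\mu$. In case (b), every term $\nu^j_r$ is eventually served, by Lemma~\ref{l:dense} and (C2).

During a run $u^N$, each vertex follows the orbit of one end of $\ell(u)$. The errors form a geometric series, so their sum is bounded by a universal constant. Let $t$ lie between the ends of the runs of $\T^j$ at stages $n$ and $n+1$. Apart from $o(t)$ positions, the interval $[0,t]$ consists of the run of $u^j_{n-1}$ and of whole copies of $u^j_n$. So the empirical measure of $\xi^j$ at time $t$ is within $o(1)$ of the segment joining $\hat\nu(u^j_{n-1})$ and $\hat\nu(u^j_n)$.

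In case (a), $\xi^j$ therefore equidistributes to $\hat\mu$, and Lemma~\ref{l:core} applies. In case (b), the same estimate holds for each vertex $x$, with the marginals of these two measures in their place. These marginals are within $o(1)$ of equal or consecutive terms of $(\nu^j_r)$, and all terms occur. Hence $\M(x)=\M_j$.
\end{proof}

By Lemma~\ref{l:core} and Theorem~\ref{t:kiwi}, $f$ is conjugate to a polynomial $P=P_\Ta$. We identify $J$ with $J_P$. The $d-1$ distinct points $\pi(\mc_i)$ are then all the critical points of $P$.

\subsection{Expansion and recurrence}

\begin{lem}\label{l:ce}
Suppose that $k_j=3$ and that {\rm(a)} is prescribed for every $j$. Then $P$ has the properties stated in {\rm(3)}.
\end{lem}

\begin{proof}
Fix $i$. While $v_i$ occupies a slot, its string receives copies of $g^\pm$: those in the runs given by Lemma~\ref{l:approx}, and those at the end of (S2). Let $p_1<p_2<\cdots$ be the positions at which these copies begin.

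By the choice of the runs and of $b_n$, all but $o(p)$ of the first $p$ positions of the string lie in whole copies of words $w_r$ belonging to runs. So $p_k=O(k)$.

The part of the string between $p_k$ and $p_{k+1}$ is covered by a bounded number of pieces of the following kinds: a word $w_r$; the short loops of one step (S2); the free blocks of one step (S1); a string $\Phi$ copied in (S3); and fixed blocks. At stage $n$ the first three kinds have length at most $G(L_n)+O(1)$ and start at a position at least $L_n$. A copied string $\Phi$ comes after a run of length $t$ with $G(t)\ge|\Phi|$. Hence $p_{k+1}-p_k=O(G(p_{k+1}))$. In particular $p_{k+1}\le2p_k$ for large $k$, and
\begin{equation}\label{e:gaps}
p_{k+1}-p_k=O\bigl(G(2p_k)\bigr)=o(p_k).
\end{equation}

Let $D$ be the Jordan domain bounded by the external rays of $\ell_1$ and $\ell_2$, their two landing points, and the two arcs of the equipotential of level $1$ whose angles lie between $\ell_1$ and $\ell_2$ in $I^\pm$. For a safe pair $w$, define $D_w$ in the same way, using $w(\ell_1)$, $w(\ell_2)$ and the level $d^{-|w|}$. These two chords are admissible, so the rays of each land together. The map $P^{|w|}$ takes $\partial D_w$ homeomorphically onto $\partial D$. Therefore it maps $D_w$ conformally onto $D$.

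Let $K$ be the union of the closures of the ray segments below level $1/d$ with angles in $g^-(I^-)\cup g^+(I^+)$. It is compact. By Lemma~\ref{l:init}(1), none of these angles is equivalent to an end of $\ell_1$ or $\ell_2$. So $K\subset D$.

A triangle has only two slots. Hence its occupant becomes spare at the very next step (S3) involving that triangle. It follows that the first $p_k$ positions of the string of $v_i$ form one coordinate of a pair $y_k=\Phi\iota u$, where $\Phi$ is safe and $u$ is a possibly empty product of loops. Thus $y_k$ is safe, and the critical value $v=\pi(v_i)$ lies in $D_{y_k}$, with $P^{p_k}(v)\in K$.

From position $p_k$ on, each coordinate of $y_{k+1}$ continues with $g^-$ or $g^+$, applied to a subset of $I^-$ or $I^+$, respectively. This is clear if $v_i$ has stayed in its slot. Otherwise both coordinates agree with the string of $v_i$ up to its latest step (S1), and what follows takes $I^\pm$ into $W$. Hence $P^{p_k}(D_{y_{k+1}})\subset K$.

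So the inverse branch of $P^{p_{k+1}-p_k}$ along the orbit of $v$ maps $D$ into $K$. By the Schwarz lemma it contracts the hyperbolic metric of $D$ by a factor $\theta<1$ depending only on $K$ and $D$. On $K$ this metric is comparable to the Euclidean one. Since $(P^{p_1})'(v)\ne0$, we obtain
\[|(P^{p_k})'(v)|\ge C\theta^{-k}.\]

Let $\Lambda>1$ bound $|P'|$ on a large disk containing all these domains. For $p_k\le n<p_{k+1}$ we have
\[|(P^n)'(v)|\ge\Lambda^{-(p_{k+1}-p_k)}\,|(P^{p_{k+1}})'(v)|.\]
By \eqref{e:gaps} and $p_k=O(k)$, the polynomial is Collet--Eckmann.

For the same $n$, the domain $P^n(D_{y_{k+1}})$ contains no critical point, since it is mapped conformally onto $D$. It contains the disk about $P^n(v)$ of radius $\dist(K,\partial D)\Lambda^{-(p_{k+1}-n)}$, because that disk is mapped into $D$. By \eqref{e:gaps} and \eqref{e:slow}, this radius exceeds $\e_{n+1}$ for large $n$. The orbit of $v$ avoids the critical points, so the remaining $n$ only affect the constant.
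\end{proof}

The restriction to triangles is necessary. The proof below studies the arcs complementary to a wandering gap, as in \cite{ki02,chi}.

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
By Graczyk and Smirnov \cite{gs}, the basin of infinity of a Collet--Eckmann polynomial is a H\"older domain. So the landing map $\pi:\uc\to J_P$ is H\"older continuous, with some exponent $\alpha>0$. Choose a critical portrait $\Ta$ whose sets consist of angles of the critical points. It has at most $d-1$ critical values $v_i$. Fact (C3) holds for every portrait.

Let $\T_t$ be the set of angles of the $t$-th image of the wandering vertex. Each $\T_t$ lies in one unlinked class. The components of $\uc\sm\T_t$ are its \emph{holes}. We follow each hole $H=(H_t)$ in time by applying $\si$ to its ends. Call $H$ \emph{long} at time $t$ if $|H_t|\ge1/d$, and \emph{short} otherwise.

If $H_t$ is short, then $\si$ maps it onto $H_{t+1}$, multiplying its length by $d$. So every hole is long infinitely often. If $H_t$ is long, it meets $A(\Ta)$. The arc from its initial end to the first point of $A(\Ta)$ is then mapped one-to-one into $H_{t+1}$. In particular $H_{t+1}$ contains a critical value.

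The hulls of the $\T_t$ are disjoint, so their areas tend to zero. Hence the lengths of all holes but the two longest tend to zero. Since $d\ge3$, at every large time there are one or two long holes, and two holes cannot become short simultaneously. The \emph{birth} of a short hole is the last time it became short. At a large time $t$, list the long holes first, and then the short ones from the latest birth to the earliest. Let $H'$ and $H$ be the third and fourth holes, born at times $s'>s$. Choose $i'$ with $v_{i'}\in H'_{s'}$, and give $t$ the label $(i',t-s')$.

We claim that different times have different labels. Suppose that $t_1\ne t_2$ have the same label $(i',p)$. The disjoint polygons $\T_{t_1-p}$ and $\T_{t_2-p}$ each have $v_{i'}$ in the hole in question. So one of them, say the first, lies in that hole of the second. This hole stays short for $p$ steps. Therefore at most one hole of the first polygon is ever long during $[t_1-p,t_1]$. But both holes that precede $H'$ in the list at time $t_1$ are long at some moment of this period. The claim follows.

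Thus $t-s'$ takes each value at most $d-1$ times, and so $t-s'\ge t/d$ for infinitely many $t$. For such $t$, the arcs $H_{s'-1}$ and $H'_{s'}$ have length at most $d^{-t/d}$. The first contains $\si^{s'-s-1}(v_i)$ for some $i$. The bound on the second shows that an end of the long hole $H'_{s'-1}$ is within $d^{-t/d}$ of $A(\Ta)$. All angles of $\T_{s'-1}$ land at one point. Hence there are critical points $c,c'$ with
\[|P^{n}(c)-c'|\le Cd^{-\alpha t/d},\qquad\text{where } 1\le n=s'-s\le t.\]
The theorem follows for any positive $\delta<(\alpha\log d)/d$.
\end{proof}

It remains to assemble the results.

\begin{proof}[Proof of the Main theorem]
Apply Lemma~\ref{l:init} to $U$, and carry out the construction of Subsection~\ref{ss:choose} for every $\omega\in\{0,1\}^{\mathbb N}$. We obtain portraits $\Ta_\omega\in U\cap\AP_d$. They satisfy (1) by Lemmas~\ref{l:wander} and~\ref{l:core} and Theorem~\ref{t:kiwi}. They satisfy (2) by Lemma~\ref{l:stat}, and (3) by Lemma~\ref{l:ce}.

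Label the unlinked classes continuously over $V$. The cylinders containing $\ph_0(W)$ and $\ph_1(W)$ have the same labels throughout $V$, and they are different by (C1). If $\omega$ and $\omega'$ first differ at $n$, then the two constructions agree until the last block of (S1) at stage $n$. So the corresponding critical value has different itineraries for $\Ta_\omega$ and $\Ta_{\omega'}$.

A conjugacy preserves the critical points, since these are the points where the map is not locally one-to-one. It also preserves the finite family of components of their complement, and each component lies in the projection of one unlinked class. Hence the conjugacy class of $f_{\Ta_\omega}$ determines the itineraries of the critical values up to finitely many possibilities. So each conjugacy class occurs for only finitely many $\omega$. Choosing one portrait from each class that occurs, we obtain the required uncountable set $\B$.
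\end{proof}

\end{document}
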